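# Exact relation between the low-temperature specific heat and the phonon scattering of soft-potential glasses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the excess specific heat of independent soft potentials is an exact linear functional of the absorption spectrum by which they scatter phonons. The relation needs neither the two-level nor the harmonic approximation. It holds at every temperature, for any distribution of the potentials and for any strength of their coupling to sound waves, and it follows from an energy identity that remains exact for elastically interacting modes. The analytical formulas with which glycerol and other glasses have been fitted do not satisfy it. We derive their leading corrections above the crossover energy: a parameter-free thermal term in the soft-mode scattering, and a $T^2$ term in the specific heat.

---

Glasses of very different chemical nature share the same thermal anomalies at low temperatures [1]. Below about 1 K, the specific heat $C_p$ is nearly linear in $T$ and the thermal conductivity $\kappa$ nearly quadratic. At a few kelvin, $C_p/T^3$ rises towards the *boson peak* and $\kappa$ levels off into a *plateau*.

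The tunneling model [2] describes the first of these ranges. The soft-potential model (SPM) [3–6] reaches into the second by assuming that sound waves coexist with local modes moving in quartic potentials,

$$V(x)=D_1x+D_2x^2+x^4 .$$

The coefficients are random, usually with a constant density $P(D_1,D_2)=P_s$. Double wells supply the tunneling states and single wells the soft vibrations. We measure energies and frequencies in units of the crossover energy $W$, so that the kinetic energy is $p^2$, and write $z=k_BT/W$.

Glycerol provided a notable test of this picture. Talón *et al.* [7] measured both properties and described them with one value of $W$. The conductivity was fitted to the expression of Ramos and Buchenau [8],

$$\kappa\propto z^2\int_0^\infty\frac{u^3e^{-u}}{(1-e^{-u})^2}\,\frac{du}{A(uz,z)},\qquad A(\omega,z)\simeq1.1\tanh\frac{\omega}{2z}+0.7z^{3/4}+\frac{\omega^3}{8}, \tag{1}$$

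where $A$ is the reduced phonon absorption. The specific heat was fitted to

$$C_p\simeq C_{\rm Debye}+C_{\rm TLS}+\frac{2\pi^6}{21}P_sk_Bz^5, \tag{2}$$

where $C_{\rm TLS}$ is the contribution of the two-level systems.

Both formulas add a two-level limit to a harmonic limit for independent modes, and this remains the standard analytical treatment [9,10]. The crossover between the limits has been studied numerically [4,11,12]. Interacting versions of the model have been treated by simulations and mean-field methods [13,14]. To our knowledge, no exact connection between the two quantities entering Eqs. (1) and (2) has been given.

In this work, we derive such a connection. Its closest precedent is the Galitskii–Migdal–Koltun sum rule [15], which gives the energy of interacting fermions from their spectral function. That rule needs the one-body Hamiltonian, whereas $D_1$ and $D_2$ are unknown and vary from mode to mode. The new step is to eliminate both by combining the virial theorem with the fifth moment of the spectrum. We then obtain the leading corrections to Eqs. (1) and (2) and check them against the exact relation.

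Let us first consider any finite number of soft modes embedded in a common host:

$$H=H_h+\sum_i\left[p_i^2+V_i(x_i)+x_iB_i\right],\qquad H_h=\sum_j\tilde p_j^{\,2}+\Phi(q). \tag{3}$$

Each $V_i$ has its own $D_{1i}$ and $D_{2i}$. The field $B_i$ is the local strain times the coupling constant, and is a linear function of the host coordinates $q_j$. The potential $\Phi$ may be any polynomial bounded below by a positive definite quadratic form plus a constant. The spectrum is then discrete, and all the thermal averages below are finite. Equation (3) includes the damping of the modes and their elastic interaction.

Let $E_n$ be the exact levels of $H$ and $\rho_n$ their Boltzmann weights. The absorption spectrum of mode $i$ and its moments are

$$a_i(\omega,z)=\sum_{E_m>E_n}(\rho_n-\rho_m)\,|\langle m|x_i|n\rangle|^2\,\delta(\omega-E_m+E_n),\qquad M_{l,i}=\int_0^\infty\omega^la_i\,d\omega .$$

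Our main result is that, *at every temperature and for arbitrary coefficients and couplings,*

$$\boxed{\;\langle H\rangle-\langle H_h\rangle=\sum_i\int_0^\infty a_i(\omega,z)\left[\frac34\,\omega^2\coth\frac{\omega}{2z}-\frac{\omega^5}{192}\right]d\omega+E_*\;} \tag{4}$$

*where $E_*=\sum_i\left(D_{2i}^2/12+|\nabla_qB_i|^2/48\right)$ does not depend on temperature.*

The proof has three steps, in which we drop the index $i$. First, $\dot x=i[H,x]=2p$ gives $|p_{mn}|=|E_m-E_n|\,|x_{mn}|/2$. Since $\rho_n+\rho_m=(\rho_n-\rho_m)\coth[(E_m-E_n)/2z]$, the kinetic energy is

$$\langle p^2\rangle=\frac14\int_0^\infty\omega^2\coth\frac{\omega}{2z}\;a(\omega,z)\,d\omega . \tag{5}$$

Second, $\langle[H,xp]\rangle=0$ gives the virial theorem for this one coordinate, $2\langle p^2\rangle=\langle xV'+xB\rangle$. Therefore

$$\langle p^2+V+xB\rangle=3\langle p^2\rangle+\langle V-xV'\rangle=3\langle p^2\rangle-\langle D_2x^2+3x^4\rangle . \tag{6}$$

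The asymmetry and the coupling to the host have both dropped out, because they are linear in $x$.

Third, we use the double-commutator formula [16], valid for any Hermitian $O$:

$$\sum_{E_m>E_n}(\rho_n-\rho_m)(E_m-E_n)|O_{mn}|^2=\tfrac12\langle[O,[H,O]]\rangle .$$

If $O$ depends only on coordinates, the right-hand side equals $\langle|\nabla O|^2\rangle$. We apply the formula to $O=x$, to $\dot x=2p$ and to $\ddot x=-2(V'+B)$. Each time derivative multiplies $|O_{mn}|^2$ by $\omega^2$. With $V''=2D_2+12x^2$, we find

$$M_1=1,\qquad M_3=2\langle V''\rangle=4D_2+24\langle x^2\rangle, \tag{7}$$

$$M_5=4\langle V''^2\rangle+4|\nabla_qB|^2=192\,\langle D_2x^2+3x^4\rangle+16D_2^2+4|\nabla_qB|^2 . \tag{8}$$

The average in Eq. (8) is precisely the one left over in Eq. (6). Substituting Eqs. (5) and (8) into Eq. (6) and summing over the modes proves Eq. (4).

The remaining energy $\langle H_h\rangle$ can also be evaluated when the host consists of harmonic sound waves, $\Phi=\sum_j\omega_j^2q_j^2/4$, with $B_i=\sum_j\gamma_{ij}q_j$. Let $\nu$ run over the Matsubara frequencies, and let $\chi_{ik}(\nu)$ be the connected imaginary-time correlator of $x_i$ and $x_k$. We define

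$$g_j(\nu)=\frac{2}{\nu^2+\omega_j^2},\qquad G_{ik}(\nu)=\sum_j\gamma_{ij}\,g_j(\nu)\,\gamma_{kj}.$$

For given paths $x_i(\tau)$ the host is Gaussian [17]. Hence $q_j$ has the mean $-g_j(0)\sum_i\gamma_{ij}\langle x_i\rangle$ and the correlator

$$\chi^{(j)}=g_j+g_j^2\sum_{ik}\gamma_{ij}\chi_{ik}\gamma_{kj}. \tag{9}$$

Its variance is $z\sum_\nu\chi^{(j)}$ and its kinetic energy is $(z/2)\sum_\nu(1-\nu^2\chi^{(j)}/2)$. Using $(\omega_j^2-\nu^2)g_j^2=2(\nu g_j)'$, where the prime now denotes $d/d\nu$, we obtain

$$\langle H_h\rangle=E_{\rm Debye}+\frac z2\sum_\nu{\rm Tr}\left[(\nu G)'\chi\right]+\frac12\sum_{ik}\langle x_i\rangle G_{ik}(0)\langle x_k\rangle . \tag{10}$$

Here $E_{\rm Debye}$ is the energy of the free host. Equations (4) and (10) give the total energy of the *interacting* model exactly, in terms of its linear response and of the static strain energy, which is the last term.

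For independent modes, the case considered in Ref. [7], the static term can be eliminated too. For a single mode, Eq. (7) gives

$$\langle x\rangle^2=\frac{M_3}{24}-\frac{D_2}{6}-z\sum_\nu\chi(\nu).$$

On inserting this into Eq. (10), the $\nu=0$ term cancels. For $\nu\ne0$ we have $\chi(\nu)=\int2\omega a\,d\omega/(\omega^2+\nu^2)$. Thus, up to a constant, $\langle H\rangle-E_{\rm Debye}=\int a\,k\,d\omega$, with

$$k(\omega,z)=\frac34\omega^2\coth\frac{\omega}{2z}-\frac{\omega^5}{192}+\frac{G(0)\,\omega^3}{48}+z\omega\sum_\nu\frac{(\nu G)'-G(0)}{\omega^2+\nu^2}. \tag{11}$$

This kernel contains neither $D_1$ nor $D_2$. It can therefore be averaged over any distribution $P$ with finite moments, including one with the Gaussian cutoff of Ref. [11]. We put

$$A(\omega,z)=P_s^{-1}\int P(D_1,D_2)\,a(\omega,z)\,dD_1dD_2 .$$

By Eq. (9), the phonon damping to first order in the concentration of modes is $Q^{-1}=\pi CA$, where $C$ is the usual SPM tunneling strength [12]. This $A$ is the exact form of the function approximated in Eq. (1), with resonant and relaxational scattering both included. To the same order in the concentration, and ignoring thermal expansion as usual,

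$$C_p-C_{\rm Debye}=P_sk_B\frac{d\mathcal U}{dz},\qquad\mathcal U=\int_0^\infty\left[A(\omega,z)k(\omega,z)-A(\omega,0)k(\omega,0)\right]d\omega . \tag{12}$$

The phonon absorption thus determines the specific heat.

From here on we take the weak-coupling limit $G\to0$. With $\delta A=A(\omega,z)-A(\omega,0)$, Eq. (12) becomes

$$\mathcal U=\frac34\int_0^\infty\omega^2\left[A(\omega,z)\coth\frac{\omega}{2z}-A(\omega,0)\right]d\omega-\frac1{192}\int_0^\infty\omega^5\,\delta A\,d\omega . \tag{13}$$

This also applies to the constant distribution restricted to $D_2>-D$, since the thermal contribution of a mode decreases exponentially with its level spacing.

The last term in Eq. (13) is never negligible. For nearly harmonic modes, half of $\mathcal U$ is kinetic energy, so the first term is $3\mathcal U/2$ and

$$\int_0^\infty\omega^5\,\delta A\,d\omega\simeq96\,\mathcal U, \tag{14}$$

whatever the distribution. The scattering by soft vibrations therefore cannot be independent of temperature, as it is in Eq. (1).

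Let us now find this temperature dependence for the constant distribution. If $x_0$ is the lowest minimum of $V$ and $y=x-x_0$, then

$$V-V(x_0)=\tfrac14\Omega^2y^2+s\Omega y^3+y^4,\qquad|s|\le1 .$$

Here $\Omega$ is the harmonic frequency, and the bound on $s$ expresses that no minimum lies lower. Comparing coefficients gives $D_1=\Omega^3s(s^2-1)/8$ and $D_2=\Omega^2(2-3s^2)/8$, so that

$$dD_1\,dD_2=\frac{\Omega^4}{8}\,d\Omega\,\frac{ds}{2}. \tag{15}$$

This is the known $\Omega^4$ law [4], with $s$ uniformly distributed and $\overline{s^2}=1/3$. Near $|s|=1$ a second well lies at the energy $\Delta\simeq\Omega^4(1-|s|)/8$. Counting both signs of $s$, its measure is $d\Omega\,d\Delta$. Its frequency differs from $\Omega$ by $O(\Delta/\Omega^3)$.

The substitution $y=\Omega\eta$ turns the oscillator into a semiclassical problem with Planck constant $h=\Omega^{-3}$. We use two standard results for such problems [18]:

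- Levels within a small positive power of $h$ from a nondegenerate minimum are given to all orders by the perturbative normal form.
- With two wells, these levels are those of the separate wells, up to exponentially small tunneling.

Higher levels have negligible Boltzmann weight when $\Omega>z^{1/4+\epsilon}$ is large. The leading terms are [19]

$$e_n=\Omega\left(n+\tfrac12\right)+\frac{(6-30s^2)\,n(n+1)+3-11s^2}{\Omega^2}+O\!\left(\frac{(n+1)^3}{\Omega^5}\right). \tag{16}$$

Write $N(\Omega)=\coth(\Omega/2z)$. The transition $n\to n+1$ lies at $\Omega+(12-60s^2)(n+1)/\Omega^2$. To leading order, its share of the oscillator strength $\omega a$ is $(\rho_n-\rho_{n+1})(n+1)$. With these weights the mean of $n+1$ is $N$. After averaging over $s$, the fundamental line is therefore shifted by $-8N/\Omega^2$.

The second harmonic follows from the equation of motion $\ddot y+\Omega^2y=-6s\Omega y^2-8y^3$, which gives

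$$y_{n+2,n}=\frac{2s\sqrt{(n+1)(n+2)}}{\Omega^2}.$$

Its strength is

$$2\Omega\sum_n(\rho_n-\rho_{n+2})\,|y_{n+2,n}|^2=\frac{16s^2N}{\Omega^3}.$$

Since $M_1=1$, the fundamental loses the same amount.

Higher harmonics and the width of the line enter at relative order $N^2/\Omega^6$. The second well is populated in a fraction $O(z/\Omega^4)$ of the modes, and its frequency then differs by the relative amount $O(z/\Omega^4)$. Its effect lies within the same error, because $N\ge2z/\Omega$. Hence

$$\omega A\simeq\int d\Omega\,\frac{\Omega^4}{8}\left[\left(1-\frac{16N}{3\Omega^3}\right)\delta\!\left(\omega-\Omega+\frac{8N}{\Omega^2}\right)+\frac{16N}{3\Omega^3}\,\delta(\omega-2\Omega)\right].$$

To first order, this equals $\omega^4/8+d(\omega^2N)/d\omega-\tfrac23\omega N(\omega)+\tfrac16\omega N(\omega/2)$. For large $\omega>z^{1/4+\epsilon}$, and on smoothing over any fixed relative frequency interval, we obtain

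$$A=\frac{\omega^3}{8}+\frac43\coth\frac{\omega}{2z}+\frac16\coth\frac{\omega}{4z}-\frac{\omega/2z}{\sinh^2(\omega/2z)}+O\!\left(\frac{N^2}{\omega^3}\right). \tag{17}$$

In this range, the three new terms replace $1.1\tanh(\omega/2z)$ in Eq. (1). They tend to $3/2$ at zero temperature. For $z\gg\omega$ they grow as $4z/3\omega$, whereas the hyperbolic tangent vanishes. Their thermal part depends only on $u=\omega/z$:

$$\delta A\simeq\frac83\,n(u)+\frac13\,n(u/2)-2u\,n(u)\,[n(u)+1],\qquad n(u)=\frac1{e^u-1}. \tag{18}$$

We next turn to the specific heat. Let $c$ be the heat capacity of one mode in units of $k_B$, and $c_{\rm cl}$ its classical value. We integrate over $\Omega<X$ and let $X$ become large at fixed $z$.

According to Eq. (16), the first anharmonic correction to the thermal free energy, averaged over $s$, is

$$f_1=-\frac{8\,n(n+1)}{\Omega^2},\qquad n=n(\Omega/z).$$

Its heat capacity $c_1=-z\,\partial_z^2f_1$ has the classical limit $16z/\Omega^4$. The second well adds the usual Schottky contribution, $\pi^2z/6$ per unit $\Omega$.

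By scaling, $c_{\rm cl}$ depends only on $\Omega/z^{1/4}$ and $s$. At large $\Omega$ its average over $s$ is $1+(16+4\pi^2/3)z/\Omega^4+O(z^2/\Omega^8)$. Consequently,

$$\int_{\Omega<X}c_{\rm cl}\,dD_1dD_2=\frac{X^5}{40}+\left(2+\frac{\pi^2}{6}\right)zX+b\,z^{5/4}+O\!\left(\frac{z^2}{X^3}\right). \tag{19}$$

This defines the pure number $b$ as a convergent classical integral.

The quantum part, averaged over $s$, is

$$c-c_{\rm cl}=(c_E-1)+\left(c_1-\frac{16z}{\Omega^4}\right)+r, \tag{20}$$

where $c_E$ is the Einstein function. We bound the remainder $r$ on either side of $L=z^{1/4+\epsilon}$, for $z\gg1$.

For $\Omega<L$, the Wigner–Kirkwood expansion [20] corrects the free energy by $\langle V''\rangle/12z+\dots$. Every term in Eq. (20) is then $O(L^2/z^2)$, and the integral of $r$ is $O(L^7/z^2)$.

For $\Omega>L$, the anharmonic term of order $m\ge2$ in $c$ is $O[(z/\Omega^4)^m]$. It differs from its classical limit by a relative amount $O(\Omega^2/z^2)$, since the quantum corrections are even in $\hbar$. These terms contribute $O(\Omega^{-6})$ to $r$.

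In the same region, quantum effects change the free-energy difference between the two wells by

$$O(\Delta/\Omega^3)\left(\frac N2-\frac z\Omega\right)=O\!\left(\frac{\Delta}{z\Omega^2}\right).$$

This alters the Schottky term by $O(\Omega^{-2})$ per unit $\Omega$. The integral of $r$ over $\Omega>L$ is thus $O(1/L)$.

The two explicit integrals are

$$\int_0^\infty\frac{\Omega^4}{8}c_E\,d\Omega=\frac{2\pi^6}{21}z^5,\qquad\int_0^\infty\frac{\Omega^4}{8}f_1\,d\Omega=-\frac{\pi^2}{3}z^3 .$$

When Eq. (19) is added to the integral of Eq. (20), the terms $X^5/40$ and $2zX$ cancel. Renaming $\epsilon$, we find for $z\gg1$

$$\frac{C_p-C_{\rm Debye}}{P_sk_B}=\frac{2\pi^6}{21}z^5+2\pi^2z^2+b\,z^{5/4}+\frac{\pi^2}{6}Xz+O(z^{-1/4+\epsilon}). \tag{21}$$

Only the linear term depends on the cutoff, which in practice is set by the double wells that equilibrate during a measurement. The leading correction to the $T^5$ law is a $T^2$ term, absent from Eq. (2), which introduces no new parameter.

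The expansions can be tested against the exact relations. The moments of Eq. (18) are

$$\int_0^\infty\omega^l\,\delta A\,d\omega=\left[\frac{8+2^{l+1}}{3}-2(l+1)\right]I_l,\qquad I_l=l!\,\zeta(l+1)\,z^{l+1}.$$

The bracket vanishes for $l=1$, as Eq. (7) requires. It must also vanish for $l=3$, because $\langle x^2\rangle$ is the derivative of the free energy with respect to $D_2$ and integrates to a boundary term. It does.

For $l=5$ the bracket equals 12. At order $z^6$, Eq. (13) then gives $\mathcal U=(3/16-12/192)I_5=I_5/8$, which is exactly the harmonic energy of the modes in Eq. (15). The resonant terms of Eq. (1) give instead $[3/16+2.2(31/32)/192]I_5$, which is too large by 59%.

The $T^2$ coefficient has an independent check. Replace $p^2$ by $\mu p^2$ and rescale $x$ by $\mu^{1/6}$. The thermal free energy integrated over $D_2>-D$ then takes the form $\mu^{3/2}\mathcal F(z\mu^{-2/3},D\mu^{-1/3})$. Differentiating at $\mu=1$ gives the integrated thermal kinetic energy,

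$$\mathcal K=\tfrac32\mathcal F-\tfrac23z\,\partial_z\mathcal F-\tfrac13D\,\partial_D\mathcal F .$$

The term $-\pi^2z^3/3$ in $\mathcal F$ therefore requires a term $\pi^2z^3/6$ in $\mathcal K$. Now insert Eq. (17) into Eq. (5), and use $2N(\omega)N(\omega/2)=N(\omega/2)^2+1$ and $\int\omega^2(N^2-1)\,d\omega=4\pi^2z^3/3$. The result is

$$\frac14\left(\frac43+\frac23-\frac32\right)\frac{4\pi^2z^3}{3}=\frac{\pi^2z^3}{6},$$

as required.

Finally, we estimate these effects for glycerol with the published parameters $W/k_B=4.3$ K, $P_s=1.6\times10^{19}$ mol$^{-1}$ and $C=1.9\times10^{-4}$ [7]. With $T$ in kelvin, the first two terms of Eq. (21) are

$$\left(0.014\,T^5+0.24\,T^2\right)\ {\rm mJ\,mol^{-1}K^{-1}} .$$

At 4.3 K the second is 22% of the first, and about eight times the measured linear contribution. Well above $W/2\pi\hbar\simeq90$ GHz, and as long as the distribution remains flat, Eq. (18) predicts a thermal change $\delta Q^{-1}\simeq6\times10^{-4}\,\delta A$. This change is negative for $1.4\lesssim\hbar\omega/k_BT\lesssim7.0$ and positive outside that interval. The resonant part of Eq. (1) predicts a decrease at all frequencies.

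These estimates are not a new fit. Equations (17) and (21) are asymptotic, so they do not give $\kappa$ or $C_p$ in closed form through the crossover. We have not evaluated $b$, whose term may offset part of the $T^2$ term. Equations (4) and (12) apply at all temperatures, but they assume thermal equilibrium and a common $W$, and Eq. (12) also assumes a common coupling to strain. Testing them requires the frequency-resolved absorption, of which $\kappa(T)$ supplies only one weighted integral.

In summary, the specific heat and the phonon scattering of soft potentials, previously connected by approximate formulas with shared parameters, obey an exact identity. It holds through the crossover from tunneling to vibration, for any distribution and any phonon coupling, and it extends to elastically interacting modes. It requires the soft-mode scattering to depend on temperature. We have obtained that dependence above the crossover, together with the accompanying $T^2$ term in the specific heat.

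---

[1] R. C. Zeller and R. O. Pohl, Phys. Rev. B **4**, 2029 (1971); R. O. Pohl, X. Liu, and E. Thompson, Rev. Mod. Phys. **74**, 991 (2002).

[2] W. A. Phillips, J. Low Temp. Phys. **7**, 351 (1972); P. W. Anderson, B. I. Halperin, and C. M. Varma, Philos. Mag. **25**, 1 (1972).

[3] V. G. Karpov, M. I. Klinger, and F. N. Ignat'ev, Sov. Phys. JETP **57**, 439 (1983).

[4] M. A. Il'in, V. G. Karpov, and D. A. Parshin, Sov. Phys. JETP **65**, 165 (1987).

[5] U. Buchenau, Yu. M. Galperin, V. L. Gurevich, D. A. Parshin, M. A. Ramos, and H. R. Schober, Phys. Rev. B **46**, 2798 (1992).

[6] D. A. Parshin, Phys. Rev. B **49**, 9400 (1994).

[7] C. Talón, Q. W. Zou, M. A. Ramos, R. Villar, and S. Vieira, Phys. Rev. B **65**, 012203 (2002).

[8] M. A. Ramos and U. Buchenau, Phys. Rev. B **55**, 5749 (1997).

[9] M. A. Ramos, Philos. Mag. **84**, 1313 (2004); arXiv:2001.04487.

[10] I. Festi *et al.*, arXiv:2602.22071.

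[11] L. Gil, M. A. Ramos, A. Bringer, and U. Buchenau, Phys. Rev. Lett. **70**, 182 (1993).

[12] U. Buchenau, G. D'Angelo, G. Carini, X. Liu, and M. A. Ramos, Rev. Phys. **9**, 100078 (2022).

[13] V. L. Gurevich, D. A. Parshin, and H. R. Schober, Phys. Rev. B **67**, 094203 (2003).

[14] R. Kühn and U. Horstmann, Phys. Rev. Lett. **78**, 4067 (1997); T. Maimbourg, Phys. Rev. B **110**, 064203 (2024).

[15] V. M. Galitskii and A. B. Migdal, Sov. Phys. JETP **7**, 96 (1958); D. S. Koltun, Phys. Rev. Lett. **28**, 182 (1972).

[16] O. Bohigas, A. M. Lane, and J. Martorell, Phys. Rep. **51**, 267 (1979).

[17] R. P. Feynman and F. L. Vernon, Ann. Phys. (N.Y.) **24**, 118 (1963).

[18] J. Sjöstrand, Asymptotic Anal. **6**, 29 (1992); B. Helffer and J. Sjöstrand, Commun. Partial Differ. Equ. **9**, 337 (1984).

[19] L. D. Landau and E. M. Lifshitz, *Quantum Mechanics*, 3rd ed. (Pergamon, Oxford, 1977), §38.

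[20] E. Wigner, Phys. Rev. **40**, 749 (1932); J. G. Kirkwood, Phys. Rev. **44**, 31 (1933).
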